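# A short proof of Naud's theorem on determinants of random hyperbolic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naud proved that $\log\det\Delta_X/\mathrm{Vol}(X)$ converges in probability to a universal constant $E>0$ for Weil–Petersson surfaces, random covers and Brooks–Makover surfaces. We deduce this from one explicit inequality, valid on every closed hyperbolic surface. Its proof consists of the heat trace formula and two elementary lemmas. It needs neither a spectral gap nor an estimate for the number of long geodesics.

## 1. Introduction

Let $X$ be a closed, connected, oriented hyperbolic surface of area $V$, with Laplace eigenvalues $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$. The function $\zeta_X(z)=\sum_{j\ge1}\lambda_j^{-z}$ continues analytically to $z=0$, and $\log\det\Delta_X:=-\zeta_X'(0)$. We consider three models of random surfaces.

* **Weil–Petersson.** $X$ is drawn from the moduli space of genus $g$ with the normalized Weil–Petersson measure, and $g\to\infty$.
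* **Random covers.** $X$ is the degree $n$ cover of a fixed closed surface $Y=\Gamma\backslash\mathbb H^2$ given by a uniformly random $\phi\in\mathrm{Hom}(\Gamma,S_n)$, and $n\to\infty$.
* **Brooks–Makover.** The sides of $2n$ oriented ideal triangles are paired uniformly at random and glued without shear into an oriented cusped surface $X^O$. Then $X$ is the conformal compactification of $X^O$, and $n\to\infty$.

**Theorem 1** (Naud [N, Theorem 1.1]). *There is a universal constant $E>0$ such that, in each of these models and for every $\varepsilon>0$, with probability tending to $1$ the surface $X$ is connected and hyperbolic and*
$$\Big|\frac{\log\det\Delta_X}{V}-E\Big|\le\varepsilon .$$

### Previous work

The proofs in [N] and [GLN2] express $\log\det\Delta_X-EV$ as a time integral of the heat trace. They must then control both long geodesics and large times.

Naud controls long geodesics by Buser's exponential counting bound, with repeated truncation and summation by parts. He controls large times by a uniform spectral gap, which is a separate theorem for each model. For covers it is the main result of [MNP].

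Gross, Lachman and Nachmias [GLN2] removed the spectral gap hypothesis, following Lyons's approach for graphs [Ly]. They also allow arbitrary Benjamini–Schramm limits, under a sharp condition on short geodesics. Their proof uses the collar lemma, lattice point counting, the Li–Yau estimate, and a heat trace bound from their earlier paper [GLN1], proved there by extremal length.

He and Wu [HW] obtained a rate of convergence in the Weil–Petersson model. Jorgenson, Smajlović and Spilioti [JSS] treat weighted Laplacians.

### What is new

Our contribution is a simpler proof of Theorem 1. Let $\mathcal P$ be the set of oriented primitive closed geodesics of $X$, let $\mathrm{sys}(X)$ be the length of the shortest one, and put
$$\rho=\min\{1,\mathrm{sys}(X)\},\qquad N(L)=\#\{\gamma\in\mathcal P:\ell_\gamma\le L\},\qquad R(L)=\sum_{\gamma\in\mathcal P,\ \ell_\gamma\le L}\frac1{\ell_\gamma}\le\frac{N(L)}{\rho}.$$

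**Theorem 2.** *For every closed, connected, oriented hyperbolic surface and every $T\ge1$,*
$$\Big|\frac{\log\det\Delta_X}{V}-E\Big|\le\frac{100}{\rho\sqrt T}+\frac{2R(4T)+\log T+1}{V}.$$

The proof rests on two observations.

1. **Long geodesics need not be counted.** The contribution of the geodesics longer than $4T$ to the heat trace, divided by $t$, increases on $(0,T]$. Its integral is therefore at most the heat trace at the single time $T$ (Lemma 3).
2. **The heat trace can be bounded by sliding a disc along a shortest path** (Lemma 4). This one bound handles both the long geodesics and the large times.

Section 2 proves Theorem 2. Section 3 deduces Theorem 1, using only facts about connectedness and short geodesics that are also inputs to [N]. Section 4, which is not needed for Theorem 1, recovers Naud's deterministic criterion in a few lines. We do not recover the general limits of [GLN2] or the rate of [HW].

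## 2. Proof of Theorem 2

### 2.1. The classical identity

Put $\theta(t)=\sum_{j\ge1}e^{-t\lambda_j}$. Selberg's trace formula for the heat kernel [Bu, Chapter 9] states that
$$1+\theta(t)=Vp(t)+S(t),\tag{1}$$
where
$$p(t)=\frac1{2\pi}\int_0^\infty e^{-t(\xi^2+1/4)}\,\xi\tanh(\pi\xi)\,d\xi,$$
$$S(t)=\sum_{\gamma\in\mathcal P}\sum_{m\ge1}\frac{\ell_\gamma}{2\sinh(m\ell_\gamma/2)}\,k_t(m\ell_\gamma),\qquad k_t(\ell)=\frac{e^{-t/4-\ell^2/(4t)}}{\sqrt{4\pi t}}.$$
All terms are positive, and $p(t)\le 1/t$ because $\tanh\le1$.

The following computation is standard (see [BS] or [N, §2]), and we include it for completeness. Since $\tanh(\pi\xi)=1-2/(e^{2\pi\xi}+1)$, for $\operatorname{Re}z>1$ we have
$$\zeta_{\mathbb H}(z):=\frac1{\Gamma(z)}\int_0^\infty t^{z-1}p(t)\,dt=\frac{4^{z-1}}{4\pi(z-1)}-\frac1\pi\int_0^\infty\frac{\xi\,(\xi^2+1/4)^{-z}}{e^{2\pi\xi}+1}\,d\xi .$$
The last integral is entire in $z$. Define
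$$E:=-\zeta_{\mathbb H}'(0)=\frac{1+\log4}{16\pi}-\frac1\pi\int_0^\infty\frac{\xi\log(\xi^2+1/4)}{e^{2\pi\xi}+1}\,d\xi .$$
This is Naud's constant, $E\approx0.0538$. It is positive because the integral is at most $\int_0^\infty\xi^3e^{-2\pi\xi}d\xi=6/(2\pi)^4<1/16$.

By (1), $\theta-Vp=S-1$. Splitting the Mellin transform of this function at $T$ gives
$$\zeta_X(z)-V\zeta_{\mathbb H}(z)=\frac1{\Gamma(z)}\Big[\int_0^Tt^{z-1}S\,dt+\int_T^\infty t^{z-1}(\theta-Vp)\,dt\Big]-\frac{T^z}{\Gamma(z+1)}.$$
The bracket is entire, since $S(t)=O(e^{-c/t})$ as $t\to0$ for some $c=c(X)>0$, and $\theta$ and $p$ decay exponentially as $t\to\infty$. Differentiating at $z=0$, where $1/\Gamma(z)=z+O(z^2)$, we get
$$EV-\log\det\Delta_X=\Big(\int_0^TS\,\frac{dt}t+\int_T^\infty\theta\,\frac{dt}t\Big)-\Big(V\int_T^\infty p\,\frac{dt}t+\log T+c_0\Big),\tag{2}$$
where $c_0=0.577\ldots$ is Euler's constant. For $T\ge1$ both parentheses are nonnegative, and the second is at most $V/T+\log T+1$. It remains to bound the first.

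### 2.2. The geodesics

**Lemma 3.** *For $T\ge1$,* $\displaystyle\int_0^TS(t)\,\frac{dt}t\le 1+\theta(T)+2R(4T)$.

*Proof.* Write $S=S_{\rm short}+S_{\rm long}$, according as $\ell_\gamma\le4T$ or $\ell_\gamma>4T$. For $\ell\ge4T$ and $0<t\le2T$,
$$t\,\partial_t\log k_t(\ell)=\frac{\ell^2}{4t}-\frac t4-\frac12\ \ge\ 2T-\frac T2-\frac12\ \ge\ 1 .$$
Hence
$$S_{\rm long}(t)/t\ \text{ is nondecreasing on }(0,2T].\tag{3}$$
By (3) and (1),
$$\int_0^TS_{\rm long}(t)\,\frac{dt}t\le S_{\rm long}(T)\le1+\theta(T).$$

For the short geodesics, note that $\ell_\gamma/(2\sinh(m\ell_\gamma/2))\le1/m$. The substitution $u=\ell/(2\sqrt t)$ gives
$$\int_0^\infty k_t(\ell)\,\frac{dt}t\le\frac{2}{\ell\sqrt\pi}\int_0^\infty e^{-u^2}du=\frac1\ell .$$
So $\int_0^TS_{\rm short}\,dt/t\le R(4T)\sum_{m\ge1}m^{-2}\le2R(4T)$. ∎

Inserting Lemma 3 into (2) gives
$$|\log\det\Delta_X-EV|\le\theta(T)+\int_T^\infty\theta(t)\,\frac{dt}t+\frac VT+2R(4T)+\log T+1.\tag{4}$$

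### 2.3. The heat trace

**Lemma 4.** *For $t\ge1$,* $\displaystyle\theta(t)\le\frac{32\,V}{\rho\sqrt t}$.

A bound of this type, with better dependence on short geodesics, is [GLN1, Theorem 2]. As in that paper, the test function in Step 3 below comes from the work of Lyons and Oveis Gharan on graphs [LO]. Steps 1 and 2 replace the extremal length argument.

*Proof.* Fix $\lambda>0$ and set $r=\frac12\min\{\rho,\lambda^{-1/2}\}$. Every open disc $B(x,r)$ in $X$ is embedded and has the same area $b\ge\pi r^2$. Let $Af(x)$ be the mean of $f$ over $B(x,r)$. Norms are those of $L^2(X)$.

**Step 1.** *If $\Delta\varphi=\mu\varphi$ with $0\le\mu\le\lambda$, then $A\varphi=a(\mu)\varphi$ with $a(\mu)\ge\frac12$.*

On $\mathbb H^2$, the average of an eigenfunction over the rotations about a point is a radial eigenfunction, and so is determined by its value at that point. This gives Selberg's mean value property: $A\varphi=a(\mu)\varphi$, with a real factor depending only on $\mu$ and $r$.

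To estimate the factor, write $\mu=w(1-w)$ with $|w|\le|1-w|$, so that $|w|\le\sqrt\lambda$. Apply the property to the eigenfunction $y^w$ at the point $i$ of the upper half-plane. On $B(i,r)$ we have $|w\log y|\le r\sqrt\lambda\le\frac12$, so $\operatorname{Re}y^w\ge e^{-1/2}\cos\frac12>\frac12$. Hence $a(\mu)\ge\frac12$.

**Step 2.** *If $f$ is real and smooth and $\int_Xf=0$, then $Af(x)^2\le\frac2r\|f\|\,\|\nabla f\|$ for every $x\in X$.*

The function $Af$ also has integral zero, so it vanishes somewhere. Let $\sigma(\tau)$ be a unit-speed shortest path from $x$ to such a point. Since $\sigma$ is a shortest path, a given point of $X$ lies in $B(\sigma(\tau),r)$ only for $\tau$ in a set of diameter at most $2r$. By Cauchy–Schwarz and Fubini, every real $h\in L^2(X)$ therefore satisfies
$$\int_\sigma(Ah)^2\le\int_\sigma A(h^2)\le\frac{2r}{b}\|h\|^2\le\frac{2}{\pi r}\|h\|^2.\tag{5}$$

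Lift $\sigma$ to $\mathbb H^2$ and slide the disc along it by hyperbolic translations. A point at distance $d$ from the axis moves with speed $\cosh d$. Differentiating under the integral sign thus gives $|(Af\circ\sigma)'|\le\cosh r\cdot(A|\nabla f|)\circ\sigma$. Now integrate the derivative of $(Af)^2$ along $\sigma$, and use Cauchy–Schwarz and (5):
$$Af(x)^2\le2\cosh r\int_\sigma|Af|\cdot A|\nabla f|\le\frac{4\cosh r}{\pi r}\|f\|\,\|\nabla f\|\le\frac2r\|f\|\,\|\nabla f\|.$$
The last inequality holds because $r\le\frac12$.

**Step 3.** Let $(\varphi_j)$ be a real orthonormal eigenbasis. Fix $x\in X$ and put
$$f=\sum_{0<\lambda_j\le\lambda}\varphi_j(x)\,\varphi_j,\qquad K=\sum_{0<\lambda_j\le\lambda}\varphi_j(x)^2 .$$
Then $\int_X f=0$, $\|f\|^2=K$ and $\|\nabla f\|^2\le\lambda K$. Step 1 gives $Af(x)\ge K/2$, so Step 2 gives $K^2/4\le 2\sqrt\lambda\,K/r$. Thus $K\le8\sqrt\lambda/r$. Integrating over $x$, we obtain
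$$M(\lambda):=\#\{j\ge1:\lambda_j\le\lambda\}\le16V\Big(\frac{\sqrt\lambda}{\rho}+\lambda\Big).$$
This holds for every $\lambda>0$. Hence, for $t\ge1$,
$$\theta(t)=\int_0^\infty M(u/t)\,e^{-u}\,du\le16V\Big(\frac{\Gamma(3/2)}{\rho\sqrt t}+\frac1t\Big)\le\frac{32\,V}{\rho\sqrt t}.\qquad∎$$

By Lemma 4, the first three terms on the right of (4) add up to at most $(32+64+1)V/(\rho\sqrt T)$. This proves Theorem 2. ∎

## 3. Proof of Theorem 1

We write "w.h.p." for "with probability tending to $1$". We check below that each model has these properties:

* **(a)** w.h.p. $X$ is connected and hyperbolic, and $V\to\infty$ in probability;
* **(b)** for every $\delta>0$ there is $\rho_0>0$ with $\limsup\mathbb P(\rho<\rho_0)\le\delta$;
* **(c)** for every fixed $L$, $N(L)/V\to0$ in probability.

They imply Theorem 1. Given $\varepsilon,\delta>0$, take $\rho_0$ from (b), and fix $T\ge1$ with $100/(\rho_0\sqrt T)\le\varepsilon/2$. By (a) and (c), w.h.p.
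$$\frac{2N(4T)/\rho_0+\log T+1}{V}\le\frac\varepsilon2 .$$
By Theorem 2, the probability that the conclusion of Theorem 1 fails has upper limit at most $\delta$. Since $\delta$ is arbitrary, it tends to $0$.

**Weil–Petersson.** Here $V=4\pi(g-1)$, which gives (a). Mirzakhani and Petri [MiP, Theorem 4.1] proved that $N(L)/2$ converges in distribution to a Poisson variable with mean $\int_0^L(\cosh t-1)\,dt/t$. This gives (c). It also gives (b), because the mean tends to $0$ as $L\to0$.

**Random covers.** Here $V=n\,\mathrm{Vol}(Y)$ and $\mathrm{sys}(X)\ge\mathrm{sys}(Y)$, and $X$ is connected w.h.p. by Liebeck and Shalev [LS, Theorem 1.12]. This gives (a) and (b).

Every closed geodesic of $X$ is a lift of a closed geodesic of $Y$ of the same length, not necessarily primitive. The geodesic of $Y$ represented by $\alpha\in\Gamma\setminus\{1\}$ has at most $\mathrm{fix}\,\phi(\alpha)$ closed lifts, where $\mathrm{fix}$ counts fixed points. Magee and Puder [MaP] proved that $\mathbb E\,\mathrm{fix}\,\phi(\alpha)=O_\alpha(1)$ as $n\to\infty$. Since $Y$ has finitely many closed geodesics of length at most $L$, we get $\mathbb E\,N(L)=O_{Y,L}(1)$. Markov's inequality gives (c).

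**Brooks–Makover.** The graph dual to the triangulation is a random cubic graph in the configuration model, and is connected w.h.p. (see [P, §§1–2]). Say that $X^O$ has *cusps of length $\ge\Lambda$* if its cusps have disjoint embedded horocyclic neighbourhoods, each of boundary length at least $\Lambda$. We use two published facts.

* For every fixed $\Lambda$, w.h.p. $X^O$ has cusps of length $\ge\Lambda$ [BM, Theorem 2.1].
* If $\Lambda$ is a large enough absolute constant and $X^O$ has cusps of length $\ge\Lambda$, then every closed geodesic $\gamma$ of $X$ is freely homotopic in $X$ to a closed geodesic of $X^O$ of length at most $2\ell_\gamma$ [Br, Lemma 3.1].

Fix such a $\Lambda\ge4\pi$ and work on this event. Each cusp neighbourhood has area at least $\Lambda$, and $X^O$ has area $2\pi n$. So the number $q$ of cusps is at most $n/2$. Hence $\chi(X)=q-n<0$ and $V=2\pi(n-q)\ge\pi n$, which gives (a).

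A closed geodesic of $X^O$ corresponds to a closed non-backtracking walk in the dual graph that turns both left and right. If the geodesic has length $\ell$ and the walk has $k$ steps, then $2\cosh(\ell/2)$ is the trace of the product of $k$ matrices $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ that records the turns [BM, §4]. The product of the two distinct matrices has trace $3$, and inserting a further factor raises the trace by at least $1$. Therefore
$$2\cosh(\ell/2)\ge k+1\ge3 .$$
It follows that $\mathrm{sys}(X)\ge\operatorname{arccosh}(3/2)$, which gives (b).

Distinct closed geodesics of $X$ are not freely homotopic. So $N(L)$ is at most the number of closed non-backtracking walks with at most $2\cosh L$ steps. This number has expectation $O_L(1)$. Indeed, such a walk traces out one of finitely many graphs, each with $v$ vertices and $e\ge v$ edges, and the expected number of copies of such a graph is $O_L(n^{v-e})$. Markov's inequality gives (c).

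This completes the proof of Theorem 1. ∎

## 4. Complement: Naud's deterministic criterion

If a spectral gap is assumed, as in [N], then Lemma 4 can be dropped as well.

**Proposition 5.** *If $T\ge\max\{1,1/\lambda_1\}$, then*
$$\Big|\frac{\log\det\Delta_X}{V}-E\Big|\le\frac5T+\frac{10R(4T)+\log T+1}{V}.$$

*Proof.* By (3) and (1), and because $\theta$ decreases,
$$2S_{\rm long}(T)\le S_{\rm long}(2T)\le1+\theta(2T)\le1+\theta(T).$$
So the long geodesics supply at most half of (1) at time $T$. Also $k_T(\ell)\le1/\ell$, so $S_{\rm short}(T)\le2R(4T)$ as in Lemma 3. Hence
$$1+\theta(T)\le2Vp(T)+2S_{\rm short}(T)\le2V/T+4R(4T).$$
Finally, $\int_T^\infty\theta\,dt/t\le\theta(T)/(\lambda_1T)\le\theta(T)$. Insert these bounds into (4). ∎

Consider a sequence of surfaces with $V\to\infty$ and $\lambda_1\ge\eta>0$. Given $\varepsilon>0$, put $T=\max\{1,1/\eta,10/\varepsilon\}$ and $L=4T$. The number of closed geodesics of length at most $L$, iterates included, is $\sum_{\gamma\in\mathcal P}\lfloor L/\ell_\gamma\rfloor\ge R(L)$. If this number is $o(V)$, then Proposition 5 gives $|\log\det\Delta_X/V-E|\le\varepsilon$ for all large $V$. This contains [N, Theorem 3.1], which assumes the number to be $O(V^\alpha)$ with $\alpha<1$.

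## References

[BS] J. Bolte, F. Steiner, *Determinants of Laplace-like operators on Riemann surfaces*, Comm. Math. Phys. 130 (1990), 581–597.

[Br] R. Brooks, *Platonic surfaces*, Comment. Math. Helv. 74 (1999), 156–170.

[BM] R. Brooks, E. Makover, *Random construction of Riemann surfaces*, J. Differential Geom. 68 (2004), 121–157.

[Bu] P. Buser, *Geometry and Spectra of Compact Riemann Surfaces*, Birkhäuser, 1992.

[GLN1] R. Gross, G. Lachman, A. Nachmias, *A sharp lower bound on the small eigenvalues of surfaces*, arXiv:2407.21780.

[GLN2] R. Gross, G. Lachman, A. Nachmias, *Determinants of Laplacians on converging hyperbolic surfaces*, arXiv:2601.00338.

[HW] Y. He, Y. Wu, *Averages of determinants of Laplacians over moduli spaces for large genus*, arXiv:2411.12971.

[JSS] J. Jorgenson, L. Smajlović, P. Spilioti, *Asymptotics of the spectral determinant of the weighted Laplacian for a sequence of compact Riemann surfaces of infinitely growing volume*, arXiv:2607.26779.

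[LS] M. Liebeck, A. Shalev, *Fuchsian groups, coverings of Riemann surfaces, subgroup growth, random quotients and random walks*, J. Algebra 276 (2004), 552–601.

[Ly] R. Lyons, *Asymptotic enumeration of spanning trees*, Combin. Probab. Comput. 14 (2005), 491–522.

[LO] R. Lyons, S. Oveis Gharan, *Sharp bounds on random walk eigenvalues via spectral embedding*, Int. Math. Res. Not. (2018), 7555–7605.

[MNP] M. Magee, F. Naud, D. Puder, *A random cover of a compact hyperbolic surface has relative spectral gap $\frac3{16}-\varepsilon$*, Geom. Funct. Anal. 32 (2022), 595–661.

[MaP] M. Magee, D. Puder, *The asymptotic statistics of random covering surfaces*, Forum Math. Pi 11 (2023), e15.

[MiP] M. Mirzakhani, B. Petri, *Lengths of closed geodesics on random surfaces of large genus*, Comment. Math. Helv. 94 (2019), 869–889.

[N] F. Naud, *Determinants of Laplacians on random hyperbolic surfaces*, arXiv:2301.09965.

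[P] B. Petri, *Random regular graphs and the systole of a random surface*, J. Topol. 10 (2017), 211–267.
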